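\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,booktabs,tabularx}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem*{note}{Note}

\DeclareMathOperator{\tu}{tu}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\lk}{lk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\newcommand{\nc}[1]{\langle\!\langle #1\rangle\!\rangle}

\title{Unknotting connected sums via a single twist}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Untwisting number, surgery description number, composite knot, Ma--Qiu index.}

\begin{document}

\begin{abstract}
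A knot with unknotting number one is prime, but a composite knot can sometimes be untied by one full twist on several strands. Teragaito conjectured that such a knot has only two prime summands. We show that if the twist is null-homologous, or more generally has even linking number, then at most three summands have determinant different from $1$. In particular, an alternating knot with untwisting number one or surgery description number one has at most three prime summands. The bound on determinants also holds for band sums, and for connected summands that are two-strand torus knots it improves to two. The obstruction comes from $SO(3)$ representations, and it applies to knots whose algebraic untwisting number is one.
\end{abstract}

\maketitle

\section{Introduction}

Any move that is able to untie every knot gives a measure of complexity, namely the least number of times that the move must be used. One expects a knot with many prime summands to need many moves. For crossing changes, de Souza asked whether a sum of $n$ nontrivial knots has unknotting number $u\geq n$ \cite[Problem 1.69]{Kir}. Scharlemann proved this for $n=2$ \cite{Sch}. The stronger guess that $u$ is additive was recently refuted by Brittenham and Hermiller \cite{BH}.

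In this paper we look for a counterpart of Scharlemann's theorem for a more powerful move. Let $c$ be an unknot in the complement of a knot $K$. An \emph{$m$-twist along $c$} is $-1/m$ surgery on $c$; it puts $m$ full twists into the strands of $K$ that cross a disk bounded by $c$. There is no limit on the number of strands. The twist is \emph{null-homologous} if $\lk(K,c)=0$, and we call it \emph{even} if $m\cdot\lk(K,c)$ is even. Counting the null-homologous $\pm1$-twists needed to untie $K$ gives the \emph{untwisting number} $\tu(K)$ \cite{Inc}. Allowing all values of $m$ gives the \emph{surgery description number} $\sd(K)$. Allen, \.{I}nce, Kim, Ruppik and Turner proved that $\sd\leq\tu\leq2\sd+1$, and they studied the algebraic versions $\sd_a$ and $\tu_a$ that serve as lower bounds \cite{AIKRT}. Table \ref{table} lists these invariants.

A single twist can untie a composite knot \cite{MS}. Hayashi and Motegi \cite{HM} and Goodman-Strauss \cite{GS} showed that this happens only when $m=\pm1$. Teragaito conjectured that a composite knot untied by one twist has exactly two prime summands. Ait Nouh supported the conjecture by ruling out sums of three positive two-strand torus knots \cite{AN}. Signatures and Heegaard Floer homology obstruct single twists for many individual knots \cite{AL}. However, we know of no earlier bound on the number of summands for a class as large as the sums of two-bridge knots, even when the twist is null-homologous.

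We will work with the knot group. The closest result of this kind is due to Joseph, Klug, Ruppik and Schwartz, who used dihedral quotients to recover Scharlemann's theorem for two summands of nontrivial determinant \cite{JKRS}. A crossing change imposes a relation of a special form, saying that two meridians commute. For a twist we must deal with an arbitrary word. One word can be very effective: Kanenobu found sums of arbitrarily many nontrivial $2$-knots whose groups become cyclic after adding a single relation \cite{Kan}.

\subsection*{Results}

Write $J\leq K$ if $K$ is obtained from the split union of $J$ and an $r$-component unlink, for some $r\geq0$, by $r$ oriented band moves that join the components. This is the relation of ribbon concordance. Miyazaki showed that every band sum $K$ of $K_1,\dots,K_n$ satisfies $K_1\#\cdots\#K_n\leq K$ \cite{Miy}.

\begin{theorem}\label{thm:main}
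Let $K$ be the connected sum of $K_1,\dots,K_n$, or more generally any knot with $K_1\#\cdots\#K_n\leq K$. If a single even twist converts $K$ to the unknot, then $\det(K_i)\neq1$ for at most three values of $i$. In particular, this holds if $\sd(K)=1$ or $\tu(K)=1$.
\end{theorem}

The prime summands of an alternating knot are alternating \cite{Men}, and a nontrivial alternating knot has determinant at least $3$ \cite{Cro}. This gives the following.

\begin{corollary}
An alternating knot that can be untied by a single even twist has at most three prime summands.
\end{corollary}

For two-strand torus knots we reach the number predicted by Teragaito. Compared with \cite{AN}, we need the twist to be even, but the torus knots may have either handedness and there may be any number of other summands.

\begin{theorem}\label{thm:torus}
Let $q_1,q_2,q_3$ be odd integers with $|q_i|\geq3$, and let $J$ be any knot. Then no single even twist converts $T(2,q_1)\#T(2,q_2)\#T(2,q_3)\#J$ to the unknot.
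\end{theorem}

Theorem \ref{thm:main} cannot be proved using the Seifert form, as the next result shows.

\begin{theorem}\label{thm:examples}
There are infinitely many connected sums $K$ of four knots of nontrivial determinant such that $K$ has the Blanchfield form of a knot with unknotting number one. They satisfy $\sd_a(K)=\tu_a(K)=1$ and $\sd(K)\geq2$.
\end{theorem}

The strategy comes from Howie's proof of the Scott--Wiegold conjecture \cite{How}, which has antecedents in \cite{GR,Boy}. One moves the factors of a representation independently and uses topology to force a given word to die somewhere in the family. Howie used a circle action on a family of representations of a free product. Our factors must agree on a meridian, and the circle action on our family has no fixed points. We use instead an involution whose fixed points are dihedral representations, and we compare signs at those points.

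\begin{note}
These results fall short of Teragaito's conjecture. The bound in Theorem \ref{thm:main} is three rather than two, and we do not treat summands of determinant $1$ or twists that are not even. Nor do we obtain a lower bound on $\sd$ that grows with the number of summands. We return to these points in Section \ref{sec:algebraic}.
\end{note}

\subsection*{Organization}

Section \ref{sec:groups} turns the problem into one about groups. Section \ref{sec:parity} contains the parity lemma behind both obstructions. Theorems \ref{thm:main}, \ref{thm:torus} and \ref{thm:examples} are proved in Sections \ref{sec:main}, \ref{sec:torus} and \ref{sec:algebraic}, respectively.

\begin{table}[h]
\small
\begin{tabularx}{\textwidth}{lX}
\toprule
Invariant & What is minimized\\
\midrule
$u(K)$ & crossing changes needed to reach the unknot\\
$\tu(K)$ & null-homologous $\pm1$-twists needed to reach the unknot\\
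$\sd(K)$ & null-homologous $m$-twists, with $m$ arbitrary, needed to reach the unknot\\
$u_a,\ \tu_a,\ \sd_a$ & the same three counts, with any knot of Alexander polynomial $1$ as the goal\\
$a(K)$ & normal generators of the commutator subgroup of the knot group\\
\bottomrule
\end{tabularx}
\caption{The invariants used below.}\label{table}
\end{table}

\section{Group-theoretic untwisting invariants}\label{sec:groups}

Let $G(K)=\pi_1(S^3-K)$. We call an element of $G(K)$ \emph{even} if its linking number with $K$ is even. The invariant $a(K)$ in Table \ref{table} is the \emph{Ma--Qiu index} \cite{MQ}. It bounds many unknotting operations from below \cite{Ito}. We need only the following standard observation.

\begin{lemma}\label{lem:cyclic}
If an $m$-twist along $c$ converts $K$ to the unknot, then $G(K)/\nc{c^m}$ is cyclic.
\end{lemma}

\begin{proof}
Let $\pi$ be the group of the link $K\cup c$, and let $\mu_c,\lambda_c$ be the meridian and longitude of $c$. Then $G(K)/\nc{c^m}=\pi/\nc{\mu_c,\lambda_c^m}$. This is a quotient of $\pi/\nc{\mu_c\lambda_c^{-m}}$, which is the group of the twisted knot and so is infinite cyclic.
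\end{proof}

For an even twist the element $c^m$ is even. It therefore suffices to show that $G(K)/\nc{w}$ is non-abelian for every even $w$. This also shows that $a(K)\geq2$. For Theorem \ref{thm:main} we first pass to a quotient of $G(K)$.

\begin{definition}\label{def:extension}
For odd primes $p_1,\dots,p_n$, not necessarily distinct, let
\[
\Gamma(p_1,\dots,p_n)=\langle\,\tau,x_1,\dots,x_n\mid \tau^2=1,\ x_i^{p_i}=1,\ \tau x_i\tau^{-1}=x_i^{-1}\,\rangle .
\]
An \emph{odd extension} of this group is a group $E$ obtained by adding $r\geq0$ generators $y_1,\dots,y_r$ and $r$ relators $R_1,\dots,R_r$ with the following properties.
\begin{itemize}
\item Each $R_j$ is a word in the letters $x_i$, $y_l$ and $y_l'$, where $y_l'$ stands for $\tau y_l\tau^{-1}$.
\item Let $M_{jl}$ be the exponent sum of $y_l$ in $R_j$ minus that of $y_l'$. Then the matrix $M$ has odd determinant.
\end{itemize}
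An element of $E$ is \emph{even} if it lies in the kernel of the map $E\to\Z/2$ that sends $\tau$ to $1$ and the other generators to $0$.
\end{definition}

Using $\tau^2=1$ and $\tau x_i\tau^{-1}=x_i^{-1}$, any word with an even number of $\tau$'s can be rewritten as a word in the $x_i$, $y_l$ and $y_l'$. When $r=0$ we take $\det M=1$.

\begin{lemma}\label{lem:quotient}
Suppose that $K_1\#\cdots\#K_n\leq K$ with $n\geq4$, and that the prime $p_i$ divides $\det(K_i)$ for $1\leq i\leq4$. Then there is a surjection from $G(K)$ to an odd extension of $\Gamma(p_1,\dots,p_4)$ that takes even elements to even elements.
\end{lemma}

\begin{proof}
Knot determinants are odd, so each $p_i$ is odd. Put $J=K_1\#\cdots\#K_n$. The group $G(J)$ is the free product of the $G(K_i)$ amalgamated along a meridian $\mu$. For $i\leq4$, a nontrivial Fox $p_i$-coloring maps $G(K_i)$ onto the dihedral group $\langle\tau,x_i\rangle$ with $\mu\mapsto\tau$. Send the remaining factors to $\langle\tau\rangle$ by linking number mod $2$. Together these maps give a surjection $f\colon G(J)\to\Gamma(p_1,\dots,p_4)$ that respects parity.

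Let $X$ be the exterior of the ribbon concordance between $J$ and $K$. We use the following facts from \cite[Lemma 3.1]{Gor} and its proof. The map $G(K)\to\pi_1(X)$ is onto. Both knot exteriors include into $X$ by homology isomorphisms. Finally, $X$ is built from a collar on the exterior of $J$ using $r$ one-handles and $r$ two-handles. Hence $\pi_1(X)$ is obtained from $G(J)$ by adding generators $y_1,\dots,y_r$ and $r$ relators, and the matrix of exponent sums of the $y_l$ in these relators has determinant $\pm1$.

Multiply each $y_l$ by a power of $\mu$ to make it null-homologous in $X$. This does not affect the matrix. Now apply $f$ to the letters of the relators that lie in $G(J)$. Every relator is null-homologous, so its image contains an even number of $\tau$'s and can be rewritten as a word $R_j$ in the $x_i$, $y_l$ and $y_l'$. The resulting matrix $M$ agrees mod $2$ with the matrix of exponent sums. We obtain an odd extension $E$ and a surjection $\pi_1(X)\to E$. This map respects parity on generators, and hence everywhere.
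\end{proof}

\section{A parity lemma for equivariant maps}\label{sec:parity}

The topological input rests on the fact that a reflection of a circle has two fixed points. We denote all involutions by $\sigma$, and the fixed set of $\sigma$ on $Z$ by $Z^\sigma$.

\begin{lemma}\label{lem:parity}
Let $Z$ be a closed smooth $(n+1)$-manifold and $Y$ a smooth $n$-manifold without boundary, each with a smooth involution. Let $\Phi\colon Z\to Y$ be smooth and equivariant, let $o\in Y^\sigma$, and put $F=Z^\sigma\cap\Phi^{-1}(o)$. Assume that $\Phi\colon Z^\sigma\to Y^\sigma$ is a local diffeomorphism at each point of $F$. If a continuous function $h\colon Z\to\R$ has no zero on $\Phi^{-1}(o)$, then
\[
\prod_{z\in F}h(z)>0 .
\]
\end{lemma}

\begin{proof}
The set $F$ is compact and discrete, hence finite. Since $Z$ is compact, $h$ still has no zero on $\Phi^{-1}(o)$ after any sufficiently small change of $\Phi$. We make such a change, equivariantly and without altering $\Phi$ on $Z^\sigma$, so that $o$ becomes a regular value.

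Around $z\in F$ and $o$, choose coordinates $\R^b\times\R^{n+1-b}$ and $\R^b\times\R^{n-b}$ in which both involutions are $(\xi,\eta)\mapsto(\xi,-\eta)$. By equivariance, $d\Phi_z$ is block diagonal, and its first block is invertible by hypothesis. Add to $\Phi$ the term $\beta(\xi,\eta)\cdot(0,L\eta)$, where $\beta$ is an invariant bump function equal to $1$ near $z$, and $L$ is a small linear map that makes the second block surjective. Once this has been done at each point of $F$, the point $o$ is a regular value of $\Phi$ on a neighborhood of $Z^\sigma$.

Away from $Z^\sigma$ the involution is free. There, equivariant maps to $Y$ are sections of a bundle with fiber $Y$ over $(Z-Z^\sigma)/\sigma$, and $o$ defines a section of this bundle. Ordinary relative transversality gives a small equivariant perturbation, supported away from $Z^\sigma$, for which $o$ is a regular value everywhere.

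Now $\Phi^{-1}(o)$ is a closed invariant $1$-manifold that meets $Z^\sigma$ exactly in $F$. Any component containing a point of $F$ is an invariant circle. On it, $\sigma$ acts with a finite nonempty fixed set, and so with exactly two fixed points. Thus $F$ is partitioned into pairs, each lying on a circle where $h$ has constant sign.
\end{proof}

In our applications, the product in Lemma \ref{lem:parity} will be a positive multiple of
\[
P(\theta_1,\dots,\theta_n)=\prod_{s_1,\dots,s_{n-1}=\pm1}\sin\bigl(s_1\theta_1+\cdots+s_{n-1}\theta_{n-1}+\theta_n\bigr),
\]
with $n=3$ or $4$. There is an even number of factors, so $P$ is unchanged when any $\theta_i$ is replaced by $-\theta_i$ or by $\theta_i+\pi$. For $n=3$ we have
\begin{equation}\label{eq:three}
P=-\sin(\theta_1+\theta_2+\theta_3)\sin(-\theta_1+\theta_2+\theta_3)\sin(\theta_1-\theta_2+\theta_3)\sin(\theta_1+\theta_2-\theta_3),
\end{equation}
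which is symmetric in the three angles.

\begin{lemma}\label{lem:angles}
Let $n=3$ or $4$, and let $p_1<\cdots<p_n$ be odd primes. There are angles $\theta_i\in(\pi/p_i)\Z$, none of them in $\pi\Z$, with $P(\theta_1,\dots,\theta_n)<0$.
\end{lemma}

\begin{proof}
For $n=3$, take $\theta_i=\pi\lfloor p_i/3\rfloor/p_i$. These angles lie in $(\pi/6,\pi/3]$, and at most one equals $\pi/3$. So all four sines in \eqref{eq:three} are positive.

For $n=4$, put $\delta_i=\pi/(2p_i)$ and $\theta_i=\pi/2-\delta_i$ for $i\leq3$. The open interval
\[
(\delta_1+\delta_2-\delta_3,\ \delta_1+\delta_2+\delta_3)\subset(0,\pi/2)
\]
has length $\pi/p_3>\pi/p_4$. It therefore contains a number $\delta$ for which $\theta_4=\pi/2-\delta$ belongs to $(\pi/p_4)\Z$. The factor of $P$ indexed by $(s_1,s_2,s_3)$ is
\[
-(-1)^{(1+s_1+s_2+s_3)/2}\,\sin(\delta+s_1\delta_1+s_2\delta_2+s_3\delta_3).
\]
Exactly four of the eight signs in front are negative, so their product is $1$. All eight arguments lie in $(-\pi,\pi)$. The one with $s_1=s_2=s_3=-1$ is negative, and the others are at least $\delta-(\delta_1+\delta_2-\delta_3)>0$. Hence $P<0$.
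\end{proof}

\section{A bound on the number of summands}\label{sec:main}

We regard $S^3$ as the group of unit quaternions and $SO(3)$ as $S^3/\{\pm1\}$. Let $C=\{e^{\qi\phi}\}\subset S^3$ be the circle of unit complex numbers. Conjugation by $\qk$ inverts $C$, and $C$ is the fixed set of conjugation by $\qi$.

\begin{theorem}\label{thm:group}
Let $E$ be an odd extension of $\Gamma(p_1,\dots,p_4)$, and let $w\in E$ be even. Then $E/\nc{w}$ has a representation in $SO(3)$ with non-abelian image.
\end{theorem}

\begin{proof}
Fix an expression for $w$ as a word in the $x_i$, $y_l$ and $y_l'$.

\smallskip
\noindent\textbf{Step 1: Dihedral representations.}
Let $A$ be the abelian group with generators $x_i$ and $y_l$ and relations $p_ix_i=0$ and $R_j=0$, where $y_l'$ is read as $-y_l$. Let $[w]\in A$ be the class of our word. Because $M$ is nonsingular, the group $A_0=\bigoplus_i\Z/p_i$ on the generators $x_i$ injects into $A$. Its index is the odd number $d=|\det M|$. In particular, $A$ has odd order.

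Each character $\chi\colon A\to C$ defines a representation $E\to SO(3)$ by
\[
\tau\mapsto\pm\qk,\qquad x_i\mapsto\pm\chi(x_i),\qquad y_l\mapsto\pm\chi(y_l).
\]
If $\chi$ is nontrivial, the image is a non-abelian dihedral group. If $[w]$ does not generate $A$, then some nontrivial $\chi$ kills $[w]$, and we are done.

So assume that $A$ is cyclic with generator $[w]$. The $p_i$ are then distinct, and we number them in increasing order. The element $d[w]$ generates $A_0$. After replacing each $x_i$ by a power prime to $p_i$ and rewriting our words, we may assume that
\begin{equation}\label{eq:normal}
d[w]=x_1+x_2+x_3+x_4 .
\end{equation}
Choose $\theta_1,\dots,\theta_4$ by Lemma \ref{lem:angles}. As $p_i$ is odd, we can arrange that $p_i\theta_i\in2\pi\Z$ by adding $\pi$ to $\theta_i$ if necessary. We still have $P(\theta_1,\dots,\theta_4)<0$.

\smallskip
\noindent\textbf{Step 2: Moving the axes.}
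Let $S$ be the unit circle in the span of $\qi$ and $\qj$, and put
\[
Z=S\times S\times S\times(S^3)^r,\qquad Y=(S^3)^r\times\R^2,\qquad o=(1,\dots,1,0)\in Y.
\]
Given $z=(u_1,u_2,u_3,\eta_1,\dots,\eta_r)\in Z$, set $u_4=\qi$. For a word $v$ in the $x_i$, $y_l$ and $y_l'$, define $v(z)\in S^3$ by substituting
\[
x_i\mapsto\cos\theta_i+u_i\sin\theta_i,\qquad y_l\mapsto\eta_l,\qquad y_l'\mapsto\qk\eta_l\qk^{-1}.
\]
Write $w(z)=w_0(z)+h(z)\qi+g_1(z)\qj+g_2(z)\qk$, and define
\[
\Phi\colon Z\to Y,\qquad\Phi(z)=\bigl(R_1(z),\dots,R_r(z),(g_1(z),g_2(z))\bigr).
\]

Suppose that $\Phi(z)=o$ and $h(z)=0$. Then $R_j(z)=1$ for all $j$, and $w(z)=\pm1$. Moreover $x_i(z)^{p_i}=1$, and $\qk$ conjugates $x_i(z)$ to its inverse because $u_i$ is orthogonal to $\qk$. So the substitution, together with $\tau\mapsto\pm\qk$, defines a representation of $E/\nc{w}$ in $SO(3)$. Its image contains a dihedral group of order $2p_1$ and is non-abelian. It remains to find such a point $z$.

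\smallskip
\noindent\textbf{Step 3: The involution.}
Let $\sigma$ act on $Z$ by conjugating every coordinate by $\qi$. Let it act on $Y$ by conjugation by $\qi$ on each $S^3$ and by $-1$ on $\R^2$. Since $\qi\qk=-\qk\qi$, conjugation by $\qi$ commutes with conjugation by $\qk$. It also fixes $u_4$. Thus $v(\sigma z)=\qi\,v(z)\,\qi^{-1}$ for every word $v$, and $\Phi$ is equivariant.

The fixed set $Z^\sigma$ is given by $u_i=s_i\qi$ and $\eta_l\in C$, where $s=(s_1,s_2,s_3)\in\{\pm1\}^3$. It consists of eight copies of the torus $C^r$, while $Y^\sigma=C^r\times\{0\}$. On each copy, $\Phi$ is a translate of the homomorphism $C^r\to C^r$ with matrix $M$, so it is a covering map of degree $\pm d$. As $\dim Z=3r+3=\dim Y+1$, the map $\Phi$ satisfies the assumptions of Lemma \ref{lem:parity}.

\smallskip
\noindent\textbf{Step 4: Signs at the fixed points.}
Fix $s$, and put $s_4=1$ and $\phi_s=\sum_{i=1}^4s_i\theta_i$. The points of $F=Z^\sigma\cap\Phi^{-1}(o)$ in the corresponding torus are exactly the $d$ characters $\chi$ of $A$ with $\chi(x_i)=e^{\qi s_i\theta_i}$ for all $i$. At such a point, $h=\operatorname{Im}\chi([w])$. A character of $A$ is determined by its value on $[w]$. By \eqref{eq:normal}, these $d$ values are therefore all the $d$th roots of $e^{\qi\phi_s}$.

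Let $\zeta$ be one of those roots, and let $\omega=e^{2\pi\qi/d}$. Since $d$ is odd, $\prod_{j=0}^{d-1}\omega^j=1$ and $\omega^{-2}$ is a primitive $d$th root of unity. Hence
\[
\prod_{j=0}^{d-1}\operatorname{Im}(\zeta\omega^j)
=(2\qi)^{-d}\prod_{j=0}^{d-1}\bigl(\zeta-\zeta^{-1}\omega^{-2j}\bigr)
=(2\qi)^{-d}\bigl(\zeta^d-\zeta^{-d}\bigr)
=(-4)^{(1-d)/2}\sin\phi_s .
\]
Multiplying over the eight choices of $s$ gives
\[
\prod_{z\in F}h(z)=4^{4(1-d)}\,P(\theta_1,\dots,\theta_4)<0 .
\]
By Lemma \ref{lem:parity}, $h$ vanishes somewhere on $\Phi^{-1}(o)$. Step 2 now supplies the representation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that four of the $K_i$ have determinant different from $1$. By Lemma \ref{lem:quotient} and Theorem \ref{thm:group}, the group $G(K)/\nc{w}$ is non-abelian for every even $w$. By Lemma \ref{lem:cyclic}, no even twist converts $K$ to the unknot.
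\end{proof}

\begin{note}
Theorem \ref{thm:group} is false with three factors. In $\Gamma(3,5,7)$, the relation $x_1x_2x_3=1$ and its conjugate by $\tau$ give $x_2^{-1}x_1^{-1}=x_3=x_1^{-1}x_2^{-1}$. The $x_i$ then commute. Their orders are pairwise coprime and their product is trivial, so all three die.
\end{note}

\section{A sharper bound for two-strand torus knots}\label{sec:torus}

In view of the last note, going from three to two requires more of the knot group than its dihedral quotients. For two-strand torus knots we can vary the rotation angle of the meridian. This parameter takes the place of the fourth summand.

\begin{proof}[Proof of Theorem \ref{thm:torus}]
Let $K$ be the sum in the statement. Abelianizing $G(J)$ maps $G(K)$ onto
\[
G=\bigl\langle\,\mu,b_1,b_2,b_3\ \big|\ (\mu b_l)^{m_l}\mu=b_l(\mu b_l)^{m_l}\text{ for }l=1,2,3\,\bigr\rangle,\qquad|q_l|=2m_l+1 .
\]
The four generators are meridians. The presentation is valid for either sign of each $q_l$. By Lemma \ref{lem:cyclic}, it is enough to show that $G/\nc{w}$ is non-abelian whenever $w$ is a word of even length in these generators.

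\smallskip
\noindent\textbf{Step 1: Choice of angles.}
Choose a prime $p_l$ dividing $q_l$, and put $x_l=\mu^{-1}b_l$. The group $G$ maps onto $\Gamma(p_1,p_2,p_3)$ with $\mu\mapsto\tau$. Write $w$ as a word in $\mu$ and the $x_l$. Let $n_l$ be the exponent sum of $x_l$, where an occurrence is counted with the opposite sign if it is preceded by an odd number of letters $\mu^{\pm1}$. If $(n_1,n_2,n_3)$ does not generate $\bigoplus_l\Z/p_l$, then $G/\nc{w}$ has a non-abelian dihedral quotient, as in Step 1 of Theorem \ref{thm:group}. So we may assume that the $p_l$ are distinct and that $p_l\nmid n_l$.

Choose $\theta_1,\theta_2,\theta_3$ by Lemma \ref{lem:angles}. Since $2n_l$ is invertible mod $p_l$, there is $\beta_l\in(\pi/p_l)\Z$ with
\[
0<\beta_l<\pi/2\qquad\text{and}\qquad2n_l\beta_l\equiv\pm\theta_l\pmod\pi .
\]
The numbers $\kappa_l=\cos\beta_l\in(0,1)$ are distinct because the primes are. By the symmetry of \eqref{eq:three}, we may renumber so that $\kappa_1$ is the largest.

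\smallskip
\noindent\textbf{Step 2: A family of representations.}
Let $V$ be the span of $\qi$ and $\qj$, and put
\[
Z=\{(t,v,u)\in\R\times V\times V:\ t^2+|v|^2=1-\kappa_1^2,\ |u|=1\}\cong S^2\times S^1 .
\]
On $Z$, the function $\rho=\sqrt{1-t^2}$ is at least $\kappa_1$. We may therefore define smooth families of purely imaginary unit quaternions by
\[
e_1=\frac{\kappa_1\qk+v}{\rho},\qquad
e_2=\frac{\kappa_2\qk+\sqrt{\rho^2-\kappa_2^2}\;u}{\rho},\qquad
e_3=\frac{\kappa_3\qk+\sqrt{\rho^2-\kappa_3^2}\;\qj}{\rho}.
\]
Set $\mu=t+\rho\qk$ and $b_l=e_l\mu e_l^{-1}$.

We check the relations of $G$. The quaternion $\mu e_l$ has real part $-\kappa_l=\cos(\pi-\beta_l)$, so $(\mu e_l)^{|q_l|}=\pm1$. Since $e_l^2=-1$, we have $\mu b_l=-(\mu e_l)^2$. It follows that
\[
(\mu b_l)^{m_l}\mu=(-1)^{m_l}(\mu e_l)^{|q_l|}e_l^{-1}=\epsilon e_l
\]
for some sign $\epsilon$. Then $b_l(\mu b_l)^{m_l}=\epsilon\,b_le_l\mu^{-1}=\epsilon e_l$ as well. Each point of $Z$ thus gives a representation $G\to S^3$.

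The angle between $e_3$ and $\qk$ lies strictly between $0$ and $\pi/2$. So $\mu$ and $b_3$ give nontrivial rotations about different axes. These two elements are conjugate in $G$, and hence the image of $G$ in $SO(3)$ is non-abelian. Write $w(z)=w_0+h\qi+g_1\qj+g_2\qk$ as before, and let $\Phi=(g_1,g_2)\colon Z\to\R^2$. It suffices to find a common zero of $\Phi$ and $h$.

\smallskip
\noindent\textbf{Step 3: The involution and its fixed points.}
Let $\sigma(t,v,u)=(-t,v^*,u^*)$, where $*$ changes the sign of the $\qi$-coordinate. This replaces each quaternion $g\in\{\mu,e_1,e_2,e_3\}$ by $-\qi g\qi^{-1}$, and so it does the same to each $b_l$. Since $w$ has even length, $w(\sigma z)=\qi\,w(z)\,\qi^{-1}$. Thus $\Phi$ is equivariant for the involution $-1$ of $\R^2$.

There are four fixed points, indexed by $s_1,s_2=\pm1$, and all of them lie in $\Phi^{-1}(0)$. With $s_3=1$, they satisfy
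\[
\mu=\qk,\qquad e_l=\qk\cos\beta_l+s_l\,\qj\sin\beta_l,\qquad x_l=e^{2\qi s_l\beta_l}.
\]
Moving all the letters $\mu^{\pm1}$ in $w$ to the right, we find that $w(z)=\pm\exp\bigl(2\qi\sum_ls_ln_l\beta_l\bigr)$, with a sign that does not depend on the fixed point. Therefore
\[
\prod_{z\in Z^\sigma}h(z)=P(2n_1\beta_1,2n_2\beta_2,2n_3\beta_3)=P(\theta_1,\theta_2,\theta_3)<0 .
\]
Both fixed sets are zero-dimensional, so Lemma \ref{lem:parity} applies and gives a zero of $h$ on $\Phi^{-1}(0)$.
\end{proof}

\begin{note}
As a statement about the Ma--Qiu index, this is sharp. For coprime $q_1$ and $q_2$, impose $b_1=b_2$ on the group of $T(2,q_1)\#T(2,q_2)$. The Euclidean algorithm reduces the two remaining relations to $\mu=b_1$, so $a=1$. These sums were studied by Kadokami and Yang; see \cite{Kad}.
\end{note}

\section{Comparison with the algebraic untwisting number}\label{sec:algebraic}

When the determinants of the summands share a prime factor, the Alexander module already rules out a single null-homologous twist. We now give examples where no invariant of the Seifert form does so.

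\begin{proof}[Proof of Theorem \ref{thm:examples}]
Let $p_1,\dots,p_4$ be distinct odd primes, let $\Lambda=\Z[t^{\pm1}]$, and put $f_i=(t^{p_i}+1)/(t+1)$. Each $f_i$ is symmetric up to a unit, with $f_i(1)=1$ and $f_i(-1)=p_i$. The Euclidean algorithm on the exponents shows that $(f_i,f_j)=\Lambda$ for $i\neq j$.

Every Alexander polynomial is realized by a knot with unknotting number one \cite{Kon}. Let $L$ be such a knot with polynomial $f_1f_2f_3f_4$. Its Alexander module is cyclic, so it equals
\[
\Lambda/(f_1f_2f_3f_4)\cong\bigoplus_{i=1}^4\Lambda/(f_i).
\]
Because the $f_i$ are symmetric and pairwise comaximal, this splitting is orthogonal for the Blanchfield form. Each summand inherits a nonsingular Hermitian linking form.

Any such form on a finitely generated $\Lambda$-module that has no $\Z$-torsion, and on which $t-1$ is invertible, is the Blanchfield form of a knot in $S^3$ \cite{Lev}. Choose knots $K_i$ realizing the four summands, and let $K=K_1\#K_2\#K_3\#K_4$. Then $K$ and $L$ have isometric Blanchfield forms.

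The Blanchfield form determines $u_a$ \cite{BF}, so $u_a(K)=u_a(L)\leq1$. Since $\Delta_K\neq1$ and $\sd_a\leq\tu_a\leq u_a$, we get $\sd_a(K)=\tu_a(K)=1$. On the other hand, $\det(K_i)=p_i$, so Theorem \ref{thm:main} gives $\sd(K)\geq2$. Different sets of primes give knots with different determinants.
\end{proof}

The note at the end of Section \ref{sec:main} shows that dihedral quotients alone cannot answer the following.

\begin{question}
Can a sum of three knots of nontrivial determinant have Ma--Qiu index one? Can it have untwisting number one?
\end{question}

Our argument is also limited to one relation. With $k$ relations, the function $h$ takes values in $\R^k$. For $k\geq2$ the space $\R^k-\{0\}$ is connected, so there are no signs to compare. The analogous problem for free products is raised in \cite{CL}.

\begin{question}
Does the least value of $\sd$ on sums of $n$ nontrivial knots tend to infinity with $n$?
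\end{question}

\end{document}
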